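\documentclass[prd,aps,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\Mb}{\overline M}

\begin{document}

\title{Open beauty spectroscopy from sum rules for excited heavy quark doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predictions of excited beauty masses from charm data depend, at order $1/m_Q$, on the heavy quark kinetic energy in each doublet, which is usually assumed universal or taken from a model. We constrain it using the small velocity sum rules of the static theory. For a doublet with any light spin $s_\ell$ we obtain, in closed form, an inequality between its kinetic energy and the gap to the lowest doublet with spin $s_\ell+1$ and opposite parity. No assumption is made on the spectrum in the other channels. At first order in $1/m_Q$ and for narrow resonances, the spin averaged masses of the $(2^-,3^-)$ beauty doublets cannot exceed $6018\pm13$ MeV ($b\bar q$) and $6111\pm12$ MeV ($b\bar s$), which is $83$ and $73$ MeV below the predictions based on flavour independent splittings. Higher orders are estimated to move these limits by a few tens of MeV. For the corresponding $\Lambda_b$ doublet, already observed, the limit is $6144\pm20$ MeV and the measured mass is $6150$ MeV.
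\end{abstract}

\maketitle

\section{Introduction}

When the mass $m_Q$ of a quark is much larger than $\Lambda_{QCD}$, the light degrees of freedom in the hadron that contains it see only a static colour source. Their energy, spin $s_\ell$ and parity do not depend on the spin and flavour of the source, and the hadrons form doublets with $J=s_\ell\pm\frac12$ \cite{IW}. The charm spectrum can then be used to anticipate the beauty one.

This program was carried out by Colangelo, De Fazio, Giannuzzi and Nicotri \cite{CDGN}, who arranged the observed mesons in doublets and computed the missing beauty masses by equating the excitation energies of the two flavours. The method has been used since, see e.g.\ \cite{Gandhi}, and has had a notable success: the $B_{s0}^*$ was predicted at $5706.6$ MeV and has been found at $5698.9\pm1.5\pm0.6$ MeV \cite{LHCbBs0}. For the $s_\ell^P=\frac32^+$ doublets, however, the equality fails by about $50$ MeV. The reason is that the heavy quark kinetic energy changes from one doublet to another. The change can be extracted from data once a doublet is known in both flavours \cite{FM,LLSW}. For a doublet still to be found it has to be assumed, or borrowed from another doublet \cite{MS}. Quark models do not settle the matter: the calculations compared in \cite{LNZ} place the lightest $3^-$ state between $5979$ and $6106$ MeV for $b\bar q$, and between $6063$ and $6191$ MeV for $b\bar s$.

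For the ground state, the kinetic energy is constrained without a model. The relevant tools are the sum rules of Bjorken \cite{Bj}, Voloshin \cite{Vol}, Bigi, Shifman, Uraltsev and Vainshtein \cite{BSUV}, and Uraltsev \cite{Ur}. Their relation to conservation laws, and their extension to ground state baryons, are discussed in \cite{CP,Ur}. Le Yaouanc, Oliver and Raynal have shown that sum rules of this kind express the action of the Lorentz group on the light degrees of freedom \cite{LOR}. In potential models, Bertlmann and Martin used dipole sum rules to relate kinetic energies to level spacings \cite{BM}. To our knowledge, no model independent inequality of this type has been obtained for an orbitally excited heavy hadron. The difficulty is that an excited doublet couples to states with three different spins, some of which are lighter than it, close to it, or not yet observed.

In this paper we overcome the difficulty by combining five sum rules in such a way that two of the three spin channels contribute perfect squares. The results are the following:
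\begin{itemize}
\item For every $s_\ell\ge\frac12$, the kinetic energy of a doublet bounds the gap to the next orbital excitation, Eq.~(\ref{main});
\item Under a condition which is met in our main application, no stronger bound follows from these sum rules;
\item The masses of the $s_\ell^P=\frac52^-$ beauty doublets have upper limits, Eq.~(\ref{result}), lying well below the values in \cite{CDGN};
\item The bound can be tested on two observed beauty doublets. It is compatible with both, and is saturated within errors by one of them.
\end{itemize}
The inequality is a statement about the static theory. Its translation into beauty masses is made at order $1/m_Q$, and the terms of higher order are estimated but not bounded.

\section{Doublets at order $1/m_Q$: an overview}\label{sec:data}

We write $j$ for $s_\ell$ and, as in \cite{CDGN}, denote by $H$, $T$ and $X'$ the lightest meson doublets with $j^P=\frac12^-$, $\frac32^+$ and $\frac52^-$. The spin averaged mass of a doublet $F$ and the splitting of its members are
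\be
\Mb_F^{(Q)}=m_Q+\Lb_F+\frac{\mu_\pi^2(F)}{2m_Q}\,,\qquad
M^2_{j+1/2}-M^2_{j-1/2}=(2j+1)\,G_F\,. \label{mass}
\ee
Here $\Lb_F$ is the energy of the light degrees of freedom. The other two parameters are matrix elements of the covariant momentum $\vec\pi$ of the heavy quark. If $|F\rangle$ is the static state with light angular momentum $J_z=j$,
\be
\mu_\pi^2(F)=\langle F|\vec\pi^{\,2}|F\rangle\,,\qquad j\,G_F=\langle F|\,i[\pi_x,\pi_y]\,|F\rangle\,. \label{defs}
\ee
Indeed, within a doublet the Pauli Hamiltonian $(\vec\sigma\cdot\vec\pi)^2/2m_Q$ reduces to $\mu_\pi^2/2m_Q+G_F\,\vec s_Q\cdot\vec J/m_Q$. We use the tree level chromomagnetic coefficient. The hyperfine parameters of \cite{CDGN} are $\lambda_F=jG_F/2$.

Let $\Delta_F^{(Q)}=\Mb_F^{(Q)}-\Mb_H^{(Q)}$, with $H$ the non strange ground state doublet. For a doublet observed in both flavours Eq.~(\ref{mass}) gives
\be
\mu_\pi^2(F)=\mu_\pi^2(H)+\frac{\Delta_F^{(c)}-\Delta_F^{(b)}}{\kappa}\,,\qquad
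\Lb_F=\Lb_H+\frac{\Delta_F^{(b)}-r\,\Delta_F^{(c)}}{1-r}\,, \label{extract}
\ee
where $\kappa=1/2m_c-1/2m_b$ and $r=m_c/m_b$. The rule $\Delta_F^{(b)}=\Delta_F^{(c)}$ therefore amounts to $\mu_\pi^2(F)=\mu_\pi^2(H)$. The definition of the quark masses in $\kappa$ and $r$ is a higher order effect. We take $m_c=1.35$ GeV and $m_b=4.8$ GeV as in \cite{CDGN}, so that $\kappa=0.2662$ GeV$^{-1}$ and $r=0.28125$, and vary this choice in Sec.~\ref{sec:pred}.

The ground state parameters are needed in the kinetic scheme, where they are defined through the sum rules with a cutoff $\mu$ on the excitation energy \cite{BSU}. For $\mu=1$ GeV, the fit to inclusive semileptonic $B$ decays \cite{FG} gives $\mu_\pi^2(H)=0.454\pm0.043$ GeV$^2$ and $m_b^{\rm kin}=4.573\pm0.012$ GeV, hence $\Lb_H=0.691$ GeV. The other parameters are collected in Table~\ref{tab:in}. The charmed $X'$ doublets are anchored by $D_3^*(2750)$ and $D_{s3}^*(2860)$, for which $J^P=3^-$ is now established \cite{PDG}. We take $D_2(2740)$ as the partner of the former, and assume the same $16$ MeV splitting in the strange doublet.

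\begin{table}[h]
\caption{Spin averaged masses, from \cite{PDG}, and static parameters from Eqs.~(\ref{mass}) and (\ref{extract}). $G$ is obtained from the beauty splittings. The neutral states are used for the $b\bar q$ doublet $T$.}\label{tab:in}
\begin{tabular}{|lc|cc|ccc|}\hline
 & $j^P$ & $\Mb^{(c)}$ (MeV) & $\Mb^{(b)}$ (MeV) & $\Lb$ (GeV) & $\mu_\pi^2$ (GeV$^2$) & $G$ (GeV$^2$)\\ \hline
$H$ & $1/2^-$ & 1973.2 & 5313.5 & 0.691 & 0.454 & 0.240\\
$T$ & $3/2^+$ & 2446.5 & 5734.5 & 1.091 & 0.650 & 0.039\\
$X'$ & $5/2^-$ & 2756.4 & & & & \\ \hline
$H_s$ & $1/2^-$ & 2076.2 & 5403.3 & 0.776 & 0.504 & 0.261\\
$T_s$ & $3/2^+$ & 2556.4 & 5835.7 & 1.189 & 0.683 & 0.033\\
$X'_s$ & $5/2^-$ & 2854 & & & & \\ \hline
$\Lambda_Q$ & $0^+$ & 2286.5 & 5619.6 & 0.994 & 0.481 & \\
 & $1^-$ & 2616.1 & 5917.5 & 1.280 & 0.600 & 0.031\\
 & $2^+$ & 2871.4 & 6150.0 & & & \\ \hline
\end{tabular}
\end{table}

\section{Sum rules for a doublet of arbitrary spin}\label{sec:sr}

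Since the heavy quark spin decouples, the static field $h_v$ can be treated as spinless. Let $|n\rangle$ be the states of the light degrees of freedom at rest, and $\hat\Lambda$ the operator with eigenvalues $\Lb_n$. We use the following result of \cite{LOR}: these states carry a unitary representation of the Lorentz group, and
\be
\langle n',v'|h_{v'}^\dagger h_v|n,v\rangle=\langle n'|U^\dagger(v')\,U(v)|n\rangle\,,\qquad U(v)=e^{-i\vec\eta\cdot\vec K}\,,
\ee
where $U(v)$ represents the pure boost $L_v$ with rapidity $\vec\eta$. In particular,
\be
[K_i,K_j]=-i\epsilon_{ijk}J_k\,. \label{KK}
\ee

The equation of motion of $h_v$ gives $\pi^\mu=(0,\vec\pi)$ in the rest frame. Inserting a complete set of states of velocity $v$, the operator $h_{v'}^\dagger iD^\mu h_v$ is represented by $U^\dagger(v')U(v)(L_v\pi)^\mu$. By translation invariance, the matrix element of $i\partial^\mu(h_{v'}^\dagger h_v)$ is that of $h_{v'}^\dagger h_v$ times $\Lb_nv^\mu-\Lb_{n'}v'^\mu$ \cite{LLSW}. For $v'=v_0=(1,\vec0\,)$ this reads
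\be
U\,(L_v\pi)^\mu-\pi^\mu\,U=U\hat\Lambda\,v^\mu-v_0^\mu\,\hat\Lambda\,U\,.
\ee
Equivalently, $p^\mu=(\hat\Lambda,-\vec\pi)$ is a four-vector: $U^\dagger p^\mu U=(L_vp)^\mu$. The terms linear in $\vec\eta$ give
\be
\pi_i=i[\hat\Lambda,K_i]\,,\qquad [K_i,[\hat\Lambda,K_j]]=\delta_{ij}\,\hat\Lambda\,. \label{KHK}
\ee

We now take expectation values in the state $|F\rangle$ with $J_z=j\ge\frac12$, and omit the label $F$ on its parameters. With $\epsilon_n=\Lb_n-\Lb$, $K_0=K_z$ and $K_{\pm1}=\mp(K_x\pm iK_y)/\sqrt2$, define
\be
N_q^{(p)}=\sum_n\epsilon_n^p\,|\langle n|K_q|F\rangle|^2\,.
\ee
The energies $\epsilon_n$ can have either sign. Using $K_{+1}^\dagger K_{+1}-K_{-1}^\dagger K_{-1}=i[K_x,K_y]$, and the same identity for $\vec\pi$, Eqs.~(\ref{defs}), (\ref{KK}) and (\ref{KHK}) become
\bea
&&N_{+1}^{(0)}-N_{-1}^{(0)}=j\,,\qquad N_0^{(1)}=\frac{\Lb}{2}\,,\qquad N_{+1}^{(1)}+N_{-1}^{(1)}=\Lb\,,\nn\\
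&&N_{+1}^{(2)}-N_{-1}^{(2)}=jG\,,\qquad N_{+1}^{(2)}+N_0^{(2)}+N_{-1}^{(2)}=\mu_\pi^2\,. \label{N}
\eea

The operator $\vec K$ connects $F$ to multiplets with the same light flavour, opposite parity, and spin $j'=j+1$, $j$ or $j-1$. The strength of a multiplet is
\be
s_{F\to n}=\sum_{m',q}|\langle n,m'|K_q|F\rangle|^2\,,\qquad (2j+1)\,s_{F\to n}=(2j'+1)\,s_{n\to F}\,. \label{balance}
\ee
By the Wigner-Eckart theorem, the component $q$ carries the fraction $\frac{2j+1}{2j'+1}\langle j\,j;1\,q|j'\,j+q\rangle^2$ of this strength. Setting $\zeta=(2j+1)/(2j+3)$, the fractions are
\be
\begin{array}{c|ccc}
 & q=+1 & q=0 & q=-1\\ \hline
j'=j+1 & \zeta & \zeta/(j+1) & 1/[(j+1)(2j+3)]\\
j'=j & 0 & j/(j+1) & 1/(j+1)\\
j'=j-1 & 0 & 0 & 1
\end{array}
\ee
It is convenient to assign to the multiplets in the three channels the non negative weights
\be
a=\frac{s}{j+1}\quad(j'=j+1)\,,\qquad b=\frac{s}{j(j+1)}\quad(j'=j)\,,\qquad c=\frac{s}{j}\quad(j'=j-1)\,,
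\ee
with moments $a_p=\sum_n a^{(n)}\epsilon_n^p$, and similarly $b_p$ and $c_p$. Then $N_{+1}^{(p)}=(j+1)\zeta a_p$, $N_0^{(p)}=\zeta a_p+j^2b_p$ and $N_{-1}^{(p)}=a_p/(2j+3)+j(b_p+c_p)$, and Eqs.~(\ref{N}) take the form
\bea
a_0-b_0-c_0&=&1\,, \label{s1}\\
\zeta\,a_1+j^2\,b_1&=&\Lb/2\,, \label{s2}\\
(j+1-\zeta)\,a_1+j\,(b_1+c_1)&=&\Lb\,, \label{s3}\\
a_2-b_2-c_2&=&G\,, \label{s4}\\
(j+1)\,a_2+j(j+1)\,b_2+j\,c_2&=&\mu_\pi^2\,. \label{s5}
\eea

For $j=\frac12$ the channel $c$ is absent and Eqs.~(\ref{s2}) and (\ref{s3}) coincide. For $F=H$ the weights are $a=4|\tau_{3/2}|^2$ and $b=4|\tau_{1/2}|^2$ in terms of the Isgur-Wise functions at zero recoil, and one recovers the sum rules of \cite{Ur,Vol,BSUV}. For $j\ge1$ the two first moment relations are independent, and this will allow us to single out the channel $j+1$. For $j=0$ only $j'=1$ occurs, with $\sum s\,\epsilon=3\Lb/2$ and $\sum s\,\epsilon^2=\mu_\pi^2$.

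The coefficients can be checked for all $j$ on the Majorana representation \cite{Maj}. It has one multiplet for each spin, with $\Lb=\omega_0(j+\frac12)$, a weight $a=(2j+3)/4$ at $\epsilon=\omega_0$ and a weight $c=(2j-1)/4$ at $\epsilon=-\omega_0$. Eqs.~(\ref{balance}) and (\ref{s1})--(\ref{s3}) are satisfied identically.

In QCD the sums must be cut off at $\epsilon=\mu$, which defines the renormalized $\Lb$, $\mu_\pi^2$ and $G$. At leading power the states above the cutoff describe gluon radiation from the heavy quark, which does not depend on $F$ or on its polarization. It drops out of Eq.~(\ref{s1}), and changes the parameters of all doublets by the same amounts \cite{BSU,Ur}:
\be
\frac{d\Lb}{d\mu}=\frac{16\alpha_s}{9\pi}\,,\qquad \frac{d\mu_\pi^2}{d\mu}=\frac{8\alpha_s}{3\pi}\,\mu\,. \label{run}
\ee
As is customary for the ground state, we neglect the state dependent part of this tail, which is suppressed by $\alpha_s$ and by powers of $\Lambda_{QCD}/\mu$.

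\section{Kinetic energy and orbital excitation gap}\label{sec:bound}

Suppose that all the states in the channel $j+1$ have $\epsilon\ge\omega>0$. If a lighter multiplet of spin $j-1$ is known, let $-d$ be its energy and $\sigma$ its weight $c$, or a lower limit on it; otherwise set $\sigma=0$. For a real parameter $\theta$ such that $A>0$, define
\be
A=2j+1-j^2\sinh^2\theta\,,\qquad u=(j+1-\zeta)\sinh\theta+\frac{\zeta}{j}\,e^{-\theta}\,,\qquad
t=\omega\left(\sqrt{u^2+A}-u\right). \label{t}
\ee
Our main result is that Eqs.~(\ref{s1})--(\ref{s5}) imply
\be
\mu_\pi^2\;\ge\;{\cal F}(\theta,\omega)\equiv t^2+\left(2\sinh\theta+\frac{e^{-\theta}}{j}\right)t\,\Lb-\left(j-j^2\sinh^2\theta\right)G+\sigma\left(t+j\,d\sinh\theta\right)^2 . \label{main}
\ee

To prove it, we associate a polynomial with each channel:
\be
P_a(\epsilon)=A\,\epsilon^2-2ut\,\epsilon-t^2\,,\qquad
P_b(\epsilon)=(j\,\epsilon\cosh\theta-t)^2\,,\qquad
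P_c(\epsilon)=(j\,\epsilon\sinh\theta-t)^2\,,
\ee
and sum them with the weights $a$, $b$ and $c$. By Eqs.~(\ref{s4}) and (\ref{s5}), the quadratic terms give
\be
A\,a_2+j^2\cosh^2\theta\;b_2+j^2\sinh^2\theta\;c_2=\mu_\pi^2+(j-j^2\sinh^2\theta)\,G\,.
\ee
Since $\cosh\theta=\sinh\theta+e^{-\theta}$, the linear terms are $-2t$ times
\be
\sinh\theta\,\big[(j+1-\zeta)a_1+j(b_1+c_1)\big]+\frac{e^{-\theta}}{j}\big[\zeta a_1+j^2b_1\big]
=\left(\sinh\theta+\frac{e^{-\theta}}{2j}\right)\Lb\,,
\ee
by Eqs.~(\ref{s2}) and (\ref{s3}). The constant terms give $-t^2$ by Eq.~(\ref{s1}). Subtracting the known contribution $\sigma P_c(-d)$, we arrive at the identity
\be
\mu_\pi^2-{\cal F}(\theta,\omega)=\sum_n a^{(n)}P_a(\epsilon_n)+\sum_n b^{(n)}P_b(\epsilon_n)+{\sum_n}'\,c^{(n)}P_c(\epsilon_n)\,, \label{id}
\ee
where the prime means that the weight $\sigma$ has been removed. The last two sums are non negative for any spectrum. The roots of $P_a$ have opposite signs, and Eq.~(\ref{t}) places the positive one at $\omega$. Hence $P_a(\epsilon)\ge0$ for $\epsilon\ge\omega$, and Eq.~(\ref{main}) follows.

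For $\theta\ge0$, ${\cal F}$ increases with $\omega$, so a known $\mu_\pi^2$ sets an upper limit on the gap. In the limit $A\to0$ with $\theta>0$ one has $t\to0$, and the gap drops out:
\be
\mu_\pi^2\ge(j+1)\,G+(2j+1)\,\sigma d^2\,.
\ee
For the ground state this is the known inequality $\mu_\pi^2\ge\mu_G^2$ \cite{BSUV}.

The identity (\ref{id}) also shows when the bound cannot be improved. Let $j\ge1$, and let ${\cal F}$ be stationary in $\theta$ at $\theta_*\ne0$. Consider a trial spectrum made of the known lighter multiplet and one more level in each channel, at
\be
\epsilon_a=\omega\,,\qquad \epsilon_b=\frac{t_*}{j\cosh\theta_*}\,,\qquad \epsilon_c=\frac{t_*}{j\sinh\theta_*}\,, \label{trial}
\ee
with $t_*=t(\theta_*)$. Suppose that the linear equations (\ref{s1})--(\ref{s3}) for the three weights have a non negative solution, and call $G'$ and $\mu_\pi'^{\,2}$ the values it gives in Eqs.~(\ref{s4}) and (\ref{s5}). Applied to this spectrum, Eq.~(\ref{id}) states that for all $\theta$
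\be
\mu_\pi'^{\,2}-{\cal F}(\theta,\omega)+(j-j^2\sinh^2\theta)(G'-G)=b\,P_b(\epsilon_b)+c\,P_c(\epsilon_c)\,.
\ee
The right hand side vanishes at $\theta_*$ together with its first derivative. The derivative gives $G'=G$, and the value then gives $\mu_\pi'^{\,2}={\cal F}(\theta_*,\omega)$. The trial spectrum thus satisfies all five sum rules and saturates the bound.

Finally, the weight $\sigma$ can itself be bounded, using the sum rules of the lighter doublet. Suppose that the lowest level in the channel $j+1$ is at $\omega_1>0$, and that all the others lie above $\omega'>\omega_1$. In Eq.~(\ref{id}) written for $\omega=\omega'$, only the lowest level contributes a negative term. Its weight therefore obeys
\be
a\ge\frac{{\cal F}(\theta,\omega')-\mu_\pi^2}{|P_a(\omega_1)|}\,. \label{weight}
\ee
For $j=0$ the same argument, with the polynomial $\epsilon(\epsilon-\omega')$, gives
\be
s\ge\frac{\frac32\,\omega'\Lb-\mu_\pi^2}{\omega_1(\omega'-\omega_1)}\,. \label{weight0}
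\ee
Eq.~(\ref{balance}) converts these into lower limits on $\sigma$ for the next doublet.

\section{Beauty masses: tests and predictions}\label{sec:pred}

We treat the excited doublets as narrow, and identify $\omega$ with the static splitting between $F$ and the lightest doublet $F'$ in its channel $j+1$. For $F=T$ this means neglecting the non resonant $j^P=\frac52^-$ continuum below $X'$. Its lowest component, a ground state meson and a pion in $f$-wave, is suppressed by the centrifugal barrier and by $1/N_c$. Continuum states in the other two channels are already allowed for in Eq.~(\ref{main}). From Eq.~(\ref{mass}),
\be
\Mb_{F'}^{(b)}=\Mb_F^{(b)}+(1-r)\,\omega+r\left(\Mb_{F'}^{(c)}-\Mb_F^{(c)}\right), \label{interp}
\ee
so that a limit on $\omega$ is a limit on the beauty mass. We start with two cases in which this mass is known.

\begin{itemize}

\item $H\to T$

For $j=\frac12$ and $\theta=0$, Eq.~(\ref{main}) is $\mu_\pi^2+G/2\ge t^2+2\Lb t$, with $t=(\sqrt3-1)\,\omega$. The first line of Table~\ref{tab:in} gives $\omega\le457$ MeV and $\Mb_T^{(b)}\le5775\pm21$ MeV. The measured value, $5734.5$ MeV, respects the limit. Equal splittings would give $5787$ MeV.

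\item $\Lambda_Q(1^-)\to\Lambda_Q(2^+)$

This is the analogue of the case we want to predict, since the initial doublet is itself excited. Its weight $\sigma$ follows from Eq.~(\ref{weight0}) applied to the $\Lambda_Q$, with $\omega_1=d=0.2855$ GeV. We assume that the second $1^-$ level is at least $\omega'=0.5$ GeV above the ground state. Then $s\ge4.32$ and $\sigma=s/3\ge1.44$. For $j=1$ and $e^\theta=2$,
\be
\mu_\pi^2+\frac{7}{16}\,G\ge t^2+2\Lb\,t+\sigma\left(t+\frac34\,d\right)^2,\qquad t=0.714\,\omega\,.
\ee
We find $\omega\le216$ MeV and $\Mb^{(b)}\le6144\pm20$ MeV, where the error comes from $\mu_\pi^2(H)$. The choice $\omega'=0.65$ GeV would lower the limit by $4$ MeV. The doublet $(\Lambda_b(6146),\Lambda_b(6152))$ has $\Mb^{(b)}=6150$ MeV, which is $6$ MeV above the central value and saturates the limit within the error. Equal splittings from the $\Lambda_Q$ would give $6205$ MeV.

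\item $T\to X'$

Here the lighter multiplet is the ground state, so $d=\Lb_T-\Lb_H$, equal to $0.4005$ GeV for non strange and $0.414$ GeV for strange mesons. Since $s_{H\to T}=6\tau_{3/2}^2$, Eq.~(\ref{balance}) gives $\sigma=2\tau_{3/2}^2$. For $j=\frac32$ and $e^\theta=\frac53$ one has $A=\frac{84}{25}$ and $u=\frac{56}{45}$, and
\be
\mu_\pi^2+\frac{43}{50}\,G\ge t^2+\frac{22}{15}\,\Lb\,t+2\tau_{3/2}^2\left(t+\frac45\,d\right)^2,\qquad t=0.9711\,\omega\,. \label{TX}
\ee
Lattice QCD gives $\tau_{3/2}=0.526\pm0.023$ in the static limit \cite{BWP}. This value is supported by Eq.~(\ref{weight}): if the second $\frac32^+$ level is at least $0.7$ GeV above the ground state, the choice $\theta=0$ yields $\tau_{3/2}\ge0.53\pm0.03$ for non strange and $\tau_{3/2}\ge0.55\pm0.03$ for strange mesons. We use the lattice value for both. With $t$ in GeV, Eq.~(\ref{TX}) becomes
\be
1.553\,t^2+1.955\,t\le0.627\quad(b\bar q)\,,\qquad 1.553\,t^2+2.110\,t\le0.651\quad(b\bar s)\,.
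\ee
Hence $\omega\le273$ MeV and $\omega\le267$ MeV, respectively, and
\be
\Mb_{X'}^{(b)}\le6018\pm13\ {\rm MeV}\,,\qquad \Mb_{X'_s}^{(b)}\le6111\pm12\ {\rm MeV}\,. \label{result}
\ee
The errors are those of the inputs, and are dominated by $\mu_\pi^2(H)$.

\end{itemize}

The value of $\theta$ in Eq.~(\ref{TX}) is very close to the optimal one. In the non strange case, a spectrum of the form (\ref{trial}) with $(\epsilon_a,\epsilon_b,\epsilon_c)=(0.2727,\,0.150,\,0.308)$ GeV and weights $(2.317,\,0.369,\,0.394)$, added to the ground state contribution, satisfies Eqs.~(\ref{s1})--(\ref{s5}) to about $10^{-3}$ in GeV units. A lower limit than (\ref{result}) would therefore need information beyond these sum rules.

Table~\ref{tab:out} shows how the result depends on $\tau_{3/2}$. The second line uses the smaller value $\sqrt3\,\tau_{3/2}=0.70$ fitted to semileptonic $B$ decays \cite{BLR}. The first line uses no information on $\tau_{3/2}$: it follows from $\theta=\sigma=0$, that is from $\mu_\pi^2+\frac32G\ge t^2+\frac23\Lb t$ with $t=1.604\,\omega$. In all cases the limits are below the masses obtained in \cite{CDGN}. According to Eq.~(\ref{TX}), a non strange doublet at $6101$ MeV would require $\mu_\pi^2(T)\ge0.98$ GeV$^2$, whereas the data give $0.65$ GeV$^2$.

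\begin{table}[h]
\caption{Upper limits (central values, in MeV) on the static $X'-T$ splitting and on the spin averaged mass of the $(2^-,3^-)$ beauty doublets. The last line contains the masses predicted from equal charm and beauty splittings.}\label{tab:out}
\begin{tabular}{|l|cc|cc|}\hline
 & $\omega$ ($b\bar q$) & $\Mb_{X'}^{(b)}$ & $\omega$ ($b\bar s$) & $\Mb_{X'_s}^{(b)}$\\ \hline
any $\tau_{3/2}$ & 345 & 6070 & 341 & 6164\\
$\tau_{3/2}=0.40$ & 305 & 6041 & 298 & 6133\\
$\tau_{3/2}=0.526$ & 273 & 6018 & 267 & 6111\\ \hline
Ref.~\cite{CDGN} & & 6101 & & 6184\\ \hline
\end{tabular}
\end{table}

The errors in Eq.~(\ref{result}) do not include the effects neglected in its derivation. We have not quantified the finite width corrections. For the others we can give the following estimates.
\begin{itemize}
\item Terms of order $1/m_Q^2$ can be probed by changing the masses in $\kappa$ and $r$. The values $(m_c,m_b)=(1.13,4.57)$ GeV lower the two limits by $13$ and $14$ MeV. The meson masses $\Mb_H^{(c)}$ and $\Mb_H^{(b)}$ raise them by $36$ and $38$ MeV.
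\item If the perturbative regime sets in only at $\mu=1.2$ GeV, Eq.~(\ref{run}) with $\alpha_s=0.5$ raises the limits by about $20$ MeV.
\item The inclusive fit determines $\mu_\pi^2(H)$ in the physical $B$ meson. A change of $0.1$ GeV$^2$ in the static limit would move the non strange bound by $27$ MeV in the same direction. The lattice determination of the static parameters, $\Lb_H=0.552$ GeV and $\mu_\pi^2(H)=0.321$ GeV$^2$ \cite{GMS}, gives the stronger limit $5995$ MeV.
\end{itemize}

Scaling the charm hyperfine splitting with Eq.~(\ref{mass}) places the $3^-$ states $3$ MeV above the spin averages. The central limits are then $M(B_3)\le6021$ MeV and $M(B_{s3})\le6114$ MeV. Among the quark models compared in \cite{LNZ}, they are respected by the masses $(5993,6103)$ MeV of \cite{DPE} and $(5979,6067)$ MeV of \cite{LNZ}, and they disfavour the masses $(6091,6191)$ MeV of \cite{EFG}. There is also a conflict with the static lattice spectrum of \cite{MSW}, in which $X'$ is about $410$ MeV above $T$. That calculation, however, gives $\Lb_T-\Lb_H=516\pm18$ MeV against about $400$ MeV from the data, and its authors point out the disagreement with experiment.

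Among the observed structures, $B_J(5970)$ \cite{PDG} is an admissible member of the non strange doublet. LHCb has seen two peaks in the $B^+K^-$ spectrum, at $6064$ and $6114$ MeV, or at $6109$ and $6158$ MeV if the decays proceed through $B^{*+}K^-$ \cite{LHCbBs}. The first three masses are admissible for $X'_s$. The last one is disfavoured, although the estimates above do not allow us to exclude it.

The lower masses also affect the strong decays. At leading order \cite{CDGN}, with $M$ a light pseudoscalar meson,
\be
\Gamma(P_3\to PM)\propto\frac{4}{35}\frac{M_P}{M_{P_3}}\,|\vec p_M|^7\,,\qquad
\Gamma(P_3\to P^*M)\propto\frac{16}{105}\frac{M_{P^*}}{M_{P_3}}\,|\vec p_M|^7\,,
\ee
with a common coefficient. At the central limits, and for the same coupling, the widths of $B_3\to B^{(*)}\pi$ and $B_{s3}\to B^{(*)}K$ are about $0.5$ and $0.4$ times those computed with the masses of \cite{CDGN}. The ratio $B^*\pi/B\pi$ goes from $0.92$ to $0.88$, and $B^*K/BK$ from $0.82$ to $0.74$. All these quantities decrease further if the limits are not saturated.

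\section{Conclusions}

The kinetic energy of the heavy quark in an excited doublet is tied by Lorentz covariance and positivity to the spacing of the neighbouring levels. We have expressed this constraint by the inequality (\ref{main}), which holds for any $s_\ell\ge\frac12$ and does not depend on the poorly known states of spin $s_\ell$ and $s_\ell-1$. At order $1/m_Q$ it replaces the assumption of flavour independent splittings by upper limits on the beauty masses. The $(2^-,3^-)$ doublets should lie below about $6.02$ GeV ($b\bar q$) and $6.11$ GeV ($b\bar s$), up to corrections estimated at a few tens of MeV, and should be considerably narrower than predicted from equal splittings.

The limits are one-sided, and we have obtained no new constraint on the masses of the radial excitations or of the $\frac12^+$ doublets. The $\Lambda_b$ spectrum suggests that the bound may be close to an equality, but this does not follow from our derivation. A spin determination of the structures in the $B\pi$ and $BK$ spectra would test it.

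\end{document}
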